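\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Comm}{Comm}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\nm}[1]{\lVert #1 \rVert}

\title[Representations of oligomorphic groups: a short proof]{A short proof of the classification of unitary representations of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tsankov's theorem that every continuous unitary representation of an oligomorphic group, or of any Roelcke precompact, non-archimedean group, is a sum of irreducible representations induced from finite quotients of self-commensurating open subgroups. Complete reducibility is obtained first, by a dimension count, so that no irreducibility criterion is needed. The irreducibles are then identified using one lemma about sets of vectors with finitely many inner products. The argument also applies to an abstract group with a single subgroup that has finitely many double cosets.
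\end{abstract}

\maketitle

\section{Introduction}
Although infinite permutation groups usually have no Haar measure, the unitary representations of the most symmetric ones can be described completely. The first result of this kind, for the group $S_\infty$ of all permutations of a countable set, is due to Lieberman~\cite{Lie}, and Olshanski~\cite{Ols} later recovered it using semigroups of operators. Tsankov~\cite{Tsa} extended the classification to all oligomorphic groups. His theorem has since been applied to property~(T)~\cite{ET}, to Hilbert compactifications~\cite{BIT}, and to invariant measures~\cite{JT}. The purpose of this paper is to give it a simpler proof.

\begin{defn}
A topological group is \emph{non-archimedean} if its open subgroups form a basis at the identity. Such a group $G$ is \emph{Roelcke precompact} if every open subgroup $V$ has only finitely many double cosets $VgV$. A group of permutations of a countable set $\Omega$, with the topology of pointwise convergence, is \emph{oligomorphic} if it has finitely many orbits on every finite power of $\Omega$.
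\end{defn}

Oligomorphic groups are non-archimedean and Roelcke precompact (Lemma~\ref{l:olig}), so the following statement contains both versions of the main theorem of \cite{Tsa}, namely Theorems~1.3 and~4.2 there.

\begin{theorem}[Tsankov] \label{th:main}
Let $G$ be a Roelcke precompact, non-archimedean group. Then all unitary representations of $G$ decompose as direct sums of irreducibles. Each irreducible one is isomorphic to some $\Ind_H^G(\sigma)$, where $W \unlhd H$ are open subgroups of $G$, the quotient $H/W$ is finite, $\sigma$ is an irreducible representation of $H/W$, and $H$ is the commensurator in $G$ both of $W$ and of itself.
\end{theorem}

We know of two earlier proofs in this generality. The original one chooses a vector whose positive definite function has as few values as possible and shows by contradiction, using iterated weak limits, that it generates an induced representation. Complete reducibility comes last, from a version of the irreducibility criterion of Mackey~\cite{Mac} and Corwin~\cite{Cor}, proved as \cite[Proposition~4.1]{Tsa}. Both halves use a lemma comparing the left and the right cosets in a double coset \cite[Lemma~2.6]{Tsa}. The second proof, due to Chevalier and Hrushovski~\cite{CH}, obtains the result from a much more general structure theorem, proved by local stability theory in continuous logic. There is also a classification for dissociated groups, by Barritault, Jahel, and Joseph~\cite{BJJ}, but that class does not contain all oligomorphic groups.

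We take the two halves of the theorem in the opposite order from \cite{Tsa}. A vector fixed by a subgroup with $n$ double cosets generates a representation with at most $n$ summands (Lemma~\ref{l:length}). This gives complete reducibility before anything is known about the irreducibles, and so we never have to prove that an induced representation is irreducible. Next, a shortest non-zero vector in the weak closure of a suitable orbit is orthogonal to all but finitely many of its translates, because the exceptions lie in a compact, discrete set (Lemma~\ref{l:shortest}). As orthogonality is a symmetric relation, this yields both of the index conditions in the definition of the commensurator, and the comparison of left and right cosets is not needed either. The only tools are elementary Hilbert space theory and Zorn's lemma.

Several ingredients are borrowed. From \cite{Tsa} we keep the use of vectors fixed by open subgroups, the role of the commensurator, and the key observation that weak limits create no new inner products; the use of weak limits is attributed there to Lieberman. Lemma~\ref{l:shortest} is a group-free counterpart of the first claim in the proof of \cite[Theorem~4.2]{Tsa}. The weak closure as a whole is studied in \cite{CH}, where orbits of the kind we produce are called asymptotically free. Minimizing the norm over a weak closure is the device used by It\^o and Amemiya~\cite{IA} to prove Cohen's idempotent theorem; see also Host~\cite{Hos}. Finally, Lemma~\ref{l:length} is modeled on the familiar bound for the number of constituents of a finite permutation representation by its rank.

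With a few more lines, the proof works with just one subgroup and no topology.

\begin{theorem} \label{th:one}
Let $G$ be any group and let $V \leq G$ have $n < \infty$ double cosets. Then a unitary representation of $G$ with a cyclic, $V$-fixed vector is a sum of at most $n$ irreducibles. Each of them is isomorphic to some $\Ind_H^G(\sigma)$, where $W \unlhd H \leq G$, the indices $[H : W]$ and $[V : V \cap W]$ are finite, $\sigma$ is an irreducible representation of $H/W$, and $H$ is the commensurator in $G$ both of $W$ and of itself.
\end{theorem}

Section~\ref{s:cosets} contains two elementary facts about double cosets, and Section~\ref{s:vectors} the three Hilbert space lemmas. Theorem~\ref{th:main} is proved in Section~\ref{s:reps} and Theorem~\ref{th:one} in Section~\ref{s:one}.

\subsection*{Notation}
Representations are unitary and strongly continuous, on complex Hilbert spaces of any dimension. A group given without a topology is considered discrete. We write $\mcH(\pi)$ for the space of a representation $\pi$, and $g\xi$ for $\pi(g)\xi$. For a subgroup $U \leq G$ and $g \in G$, we put $U^g = gUg^{-1}$.

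\section{Double cosets and commensurators} \label{s:cosets}
Both lemmas of this section are known (cf.\ \cite[Section~2]{Tsa}). We include the proofs to keep the paper self-contained.

\begin{lemma} \label{l:olig}
Oligomorphic groups are non-archimedean and Roelcke precompact.
\end{lemma}
\begin{proof}
The stabilizers $G_a$ of tuples $a \in \Omega^k$, $k \geq 1$, form a basis at the identity. The double cosets of $G_a$ correspond to the $G$-orbits on $Ga \times Ga \subseteq \Omega^{2k}$, which are finite in number. A subgroup containing $G_a$ has no more double cosets than $G_a$.
\end{proof}

Subgroups $U_1, U_2 \leq G$ are \emph{commensurate} if $[U_1 : U_1 \cap U_2]$ and $[U_2 : U_1 \cap U_2]$ are finite. This is an equivalence relation, and $G$ acts on its classes by conjugation. The \emph{commensurator} $\Comm_G(U)$ is the stabilizer of the class of $U$. It is therefore a subgroup that contains $U$ and depends only on the class of $U$.

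\begin{lemma} \label{l:comm}
Let $U \leq G$ have finitely many double cosets, and put
\[
H = \Comm_G(U), \qquad W = \bigcap_{h \in H} U^h.
\]
Then $W$ is a normal subgroup of finite index in $H$, and $\Comm_G(W) = \Comm_G(H) = H$. If $U$ is open, then so are $H$ and $W$.
\end{lemma}
\begin{proof}
The group $H$ is a finite union of double cosets $UhU$, and each of them consists of $[U : U \cap U^h] < \infty$ left cosets of $U$. So $H/U$ is finite. Hence $W$, the kernel of the action of $H$ on $H/U$, has finite index in $H$ and is an intersection of finitely many conjugates of $U$. Being commensurate, $W$, $U$, and $H$ have the same commensurator.
\end{proof}

\section{Fixed vectors and their orbits} \label{s:vectors}
We begin with the standard convexity argument that produces fixed vectors, as in \cite[Lemma~3.1]{Tsa}.

\begin{lemma} \label{l:fixed}
In a non-zero representation of a non-archimedean group, some non-zero vector is fixed by an open subgroup.
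\end{lemma}
\begin{proof}
Take a unit vector $\zeta$ and an open subgroup $V$ such that $V\zeta$ lies in the closed ball of radius $1/2$ centered at $\zeta$. The closed convex hull of $V\zeta$ is $V$-invariant and does not contain $0$. Its point closest to $0$ is unique, hence fixed by $V$.
\end{proof}

The next lemma is responsible for complete reducibility.

\begin{lemma} \label{l:length}
Let $\pi$ be a representation of $G$ and let $\xi \in \mcH(\pi)$ be fixed by a subgroup $V$ with $n < \infty$ double cosets. Then the closed span $\mcL$ of $G\xi$ is a sum of at most $n$ irreducible subrepresentations, each containing a non-zero $V$-fixed vector.
\end{lemma}
\begin{proof}
A vector $\zeta \in \mcL$ is determined by the function $g \mapsto \ip{\zeta, g\xi}$, which depends linearly on $\zeta$. If $\zeta$ is $V$-fixed, this function is constant on double cosets of $V$. So the $V$-fixed vectors in $\mcL$ form a space of dimension at most $n$.

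Suppose that $\mcL = \mcL_1 \oplus \dots \oplus \mcL_k$ is an orthogonal sum of non-zero subrepresentations. The projection of $\xi$ to each $\mcL_i$ is $V$-fixed, and it is non-zero because $\xi$ is cyclic in $\mcL$. Hence $k \leq n$. When $k$ is as large as possible, all $\mcL_i$ are irreducible.
\end{proof}

The last lemma involves no group.

\begin{lemma} \label{l:shortest}
Let $X$ be a non-empty set of non-zero vectors in a Hilbert space such that $F = \{\ip{x, y} : x, y \in X\}$ is finite, and let $\overline X$ be its weak closure. Then the following hold:
\begin{enumerate}
\item[(i)] $\ip{x, y} \in F$ for all $x, y \in \overline X$. In particular, the set $Y$ of vectors of least norm in $\overline X \setminus \{0\}$ is non-empty.
\item[(ii)] Every $x \in \overline X$ is orthogonal to all but finitely many elements of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The inner product is weakly continuous in each variable and $F$ is closed, so the condition $\ip{x, y} \in F$ passes from $X \times X$ to $\overline X \times X$, and from there to $\overline X \times \overline X$. Taking $x = y$, we see that only finitely many norms occur in $\overline X$.

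(ii). Let $r$ be the norm of the elements of $Y$. By the minimality of $r$, those that are not orthogonal to $x$ form the set
\[
N = \big\{ y \in \overline X : \nm{y} \leq r \text{ and } \ip{y, x} \in F \setminus \{0\} \big\}.
\]
It is bounded and weakly closed, hence weakly compact. Two vectors of norm $r$ are equal iff their inner product is $r^2$, so for every $y \in N$, the set
\[
N \setminus \{y\} = \big\{ z \in N : \ip{z, y} \in F \setminus \{r^2\} \big\}
\]
is weakly closed as well. Thus $N$ is compact and discrete, and therefore finite.
\end{proof}

For example, let $X$ be the orbit of $\delta_1 - \delta_2$ in the representation of $S_\infty$ on $\ell^2(\mathbf{N})$. The weak closure adds to $X$ the vectors $\pm \delta_i$ and $0$, and $Y = \{\pm \delta_i : i \in \mathbf{N}\}$.

\section{Representations of Roelcke precompact groups} \label{s:reps}
Let $H \leq G$ be open and let $\sigma$ be a representation of $H$ on $\mcK$. The \emph{induced representation} $\Ind_H^G(\sigma)$ is the action of $G$ by left translations on the functions $f \colon G \to \mcK$ that satisfy $f(gh) = \sigma(h)^{-1} f(g)$ for $g \in G$, $h \in H$ and $\sum_{gH \in G/H} \nm{f(g)}^2 < \infty$. Suppose that $\pi$ is a representation of $G$ and that $\sigma$ is the action of $H$ on a closed, $H$-invariant subspace $\mcK \subseteq \mcH(\pi)$ such that
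\begin{equation} \label{eq:orth}
g\mcK \perp \mcK \quad \text{for all } g \in G \setminus H.
\end{equation}
Then the spaces $g\mcK$, $gH \in G/H$, are pairwise orthogonal, so $f \mapsto \sum_{gH \in G/H} g f(g)$ is an isometric, equivariant embedding of $\Ind_H^G(\sigma)$ into $\pi$.

\begin{prop} \label{p:induced}
Let $\pi$ be an irreducible representation of $G$ and let $\eta \in \mcH(\pi)$ be a non-zero vector orthogonal to all but finitely many elements of its orbit. Suppose that the stabilizer $U$ of $\eta$ is open and has finitely many double cosets, and let $H$ and $W$ be as in Lemma~\ref{l:comm}. Then $\pi \cong \Ind_H^G(\sigma)$ for some irreducible representation $\sigma$ of $H/W$.
\end{prop}
\begin{proof}
Suppose that $\ip{g\eta, \eta} \neq 0$. Since $\ip{ug\eta, \eta} = \ip{g\eta, \eta}$ for all $u \in U$, the $U$-orbit of $g\eta$ is finite, that is, $[U : U \cap U^g] < \infty$. We also have $\ip{g^{-1}\eta, \eta} \neq 0$, so $[U^g : U^g \cap U] = [U : U \cap U^{g^{-1}}]$ is finite for the same reason. Thus $g \in H$. It follows that
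\[
\ip{gh_1\eta, h_2\eta} = \ip{h_2^{-1}gh_1\eta, \eta} = 0 \quad \text{for all } g \in G \setminus H \text{ and } h_1, h_2 \in H.
\]
The set $H\eta$ is finite and fixed pointwise by $W$, so its span contains a subspace $\mcK$ on which $H/W$ acts by an irreducible representation $\sigma$. By the last display, $\mcK$ satisfies \eqref{eq:orth}. Hence $\Ind_H^G(\sigma)$ embeds into $\pi$, and the embedding is onto because $\pi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{l:fixed} and~\ref{l:length}, every non-zero representation of $G$ has an irreducible subrepresentation. Given any representation, use Zorn's lemma to choose a maximal family of pairwise orthogonal irreducible subrepresentations. The orthogonal complement of their sum must then be zero, which proves the first assertion.

Now let $\pi$ be irreducible. By Lemma~\ref{l:fixed}, some $\xi \neq 0$ is fixed by an open subgroup $V$. The number $\ip{g\xi, h\xi}$ depends only on the double coset $Vh^{-1}gV$, so Lemma~\ref{l:shortest} applies to $X = G\xi$. The resulting set $Y$ is $G$-invariant, as unitary operators preserve both the norm and the weak topology. Pick $\eta \in Y$. By part~(ii) of the lemma, $\eta$ is orthogonal to all but finitely many elements of $G\eta$. By part~(i), the continuous function $g \mapsto \ip{g\eta, \eta}$ has finite range, so the stabilizer
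\[
U = \{g \in G : \ip{g\eta, \eta} = \nm{\eta}^2\}
\]
of $\eta$ is open and therefore has finitely many double cosets. Proposition~\ref{p:induced} gives $\pi \cong \Ind_H^G(\sigma)$, and $H$ and $W$ have the required properties by Lemma~\ref{l:comm}.
\end{proof}

\begin{remark*}
Conversely, all representations of the form described in Theorem~\ref{th:main} are irreducible, and two of them are isomorphic only when the pairs $(H, \sigma)$ are conjugate. This is the classical Mackey--Corwin criterion \cite{Mac, Cor}; see \cite[Proposition~4.1]{Tsa} for the present setting. It is a separate statement, which we have neither used nor reproved.
\end{remark*}

\section{Subgroups with finitely many double cosets} \label{s:one}
Once $\xi$ and $V$ had been chosen, the proof above used the topology only to control the stabilizer of $\eta$. Applying Lemma~\ref{l:shortest}~(ii) also to $x = \xi$ does the same job.

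\begin{proof}[Proof of Theorem~\ref{th:one}]
Give $G$ the discrete topology. By Lemma~\ref{l:length}, it is enough to treat an irreducible $\pi$ with a $V$-fixed vector $\xi \neq 0$. Apply Lemma~\ref{l:shortest} to $X = G\xi$ as before. Since $X$ has dense span and $Y$ is $G$-invariant, we can choose $\eta \in Y$ with $\ip{\eta, \xi} \neq 0$. Let $U$ be its stabilizer.

We have $\ip{v\eta, \xi} = \ip{\eta, \xi}$ for all $v \in V$, so $V\eta$ is finite by Lemma~\ref{l:shortest}~(ii). Thus $V \cap U$ has some finite index $m$ in $V$, and each double coset of $V$ is a union of at most $m^2$ double cosets of $V \cap U$. Consequently $V \cap U$, and with it $U$, has finitely many double cosets. By Lemma~\ref{l:shortest}~(ii) with $x = \eta$, Proposition~\ref{p:induced} applies. Together with Lemma~\ref{l:comm} and the inequality $[V : V \cap W] \leq m[U : W]$, it gives the conclusion.
\end{proof}

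Theorem~\ref{th:one} applies to a point stabilizer in any transitive permutation group with finitely many orbits on pairs. Such a group need not be oligomorphic: the affine group of $\mathbf{Q}$, for instance, has two orbits on $\mathbf{Q}^2$ and infinitely many on $\mathbf{Q}^3$.

\end{document}
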